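# On the fundamental group of a compact Kähler manifold with Stein canonical extension

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction. 2. Notations and conventions. 3. A maximum principle for envelopes. 4. Amenability. 5. Compactification over a Stein base. 6. Curves along which the cotangent bundle is ample. 7. Albanese morphisms and linear representations.

## 1. Introduction

Let $X$ be a compact connected Kähler manifold and $\omega$ a Kähler form on $X$. The class of $\omega$ in $H^1(X,\Omega^1_X)$ defines a torsor $\pi\colon Z\to X$ under the cotangent bundle, called the *canonical extension* of $(X,\omega)$. A conjecture that grew out of the work of Greb and Wong [GW], stated in ([HP] 1.1), predicts that $Z$ is Stein if and only if $T_X$ is nef.

The conjecture would impose strong topological restrictions on $X$. Indeed, if $T_X$ is nef, a finite étale cover of $X$ is a smooth family of Fano manifolds over its Albanese torus, and $\pi_1(X)$ is virtually abelian [DPS]. We establish the following part of this prediction, in every dimension and without assuming $X$ projective (4.2, 7.1, 7.2 and 7.3).

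**Theorem.** *Suppose that $Z$ is Stein. Then:*

(i) *Every residually finite quotient of $\pi_1(X)$ is amenable.*

(ii) *No finite étale cover of $X$ admits a surjective morphism onto a positive-dimensional projective manifold of general type.*

(iii) *The Albanese morphism of every connected finite étale cover of $X$ is surjective.*

(iv) *Every finite-dimensional linear representation of $\pi_1(X)$, over any field, has virtually abelian image.*

This falls short of the conjecture: we do not prove that $T_X$ is nef, nor that $\pi_1(X)$ itself is virtually abelian when it is not linear.

Greb and Wong showed that $Z$ is Stein when $\omega$ has nonnegative bisectional curvature. Müller [Mü] proved the implication "nef $\Rightarrow$ Stein" under a weak form of the Campana–Peternell conjecture, a proof of which has since been announced [Li]. In the other direction, the closest work is that of Höring and Peternell [HP]. For projective $X$ with $Z$ Stein, they prove that $T_X$ is pseudoeffective. They also treat most surfaces and, under hypotheses from the minimal model program, non-uniruled manifolds. Pseudoeffectivity alone gives no information on the fundamental group of a uniruled manifold, since it holds for $\mathbb P^1\times Y$ for every $Y$. Moreover, a fibration $X\to Y$ does not in general induce a morphism between canonical extensions. Our arguments require no hypothesis on the fibres.

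We start from an observation of Semmes [Se] and Donaldson [Do]: the differential of a solution of the homogeneous Monge–Ampère equation is a section of $Z$ that is holomorphic along the null directions of the solution. In §3, we deduce that a plurisubharmonic exhaustion of $Z$ bounds the gradients of plurisubharmonic envelopes. We use Berman's approximation [Be] and the second order estimates of Tosatti [To] and Chu–Zhou [CZ]. The bound is uniform over all finite covers of $X$ and all auxiliary parameter spaces.

Section 4 applies this bound to distance functions and proves (i). Section 5 provides a compactification that makes it available on certain open manifolds. We use it in §6 to show that $X$ cannot map onto a variety whose cotangent bundle is ample along a curve in its smooth locus (6.1). The remaining assertions are deduced in §7.

## 2. Notations and conventions

**2.1.** Throughout, $X$ is a compact connected Kähler manifold of dimension $n$ and $\omega$ is a Kähler form on $X$. We also write $\omega$ for its pull-back to any manifold over $X$. If $\theta$ is a smooth closed real $(1,1)$-form, a function is *$\theta$-psh* if its sum with any local potential of $\theta$ is plurisubharmonic.

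**2.2.** We identify $Z$, as a smooth manifold, with the bundle of $(1,0)$-covectors $\xi$ of $X$. Its complex structure is the following. If $x=(x_1,\dots,x_n)$ are local coordinates and $\omega=i\partial\bar\partial\varphi_X$, then $x$ and the components $p_1,\dots,p_n$ of $\xi+\partial\varphi_X$ are holomorphic coordinates on $Z$. Up to isomorphism, this manifold does not depend on the normalization of the class of $\omega$.

Let $M$ be a complex manifold, $U\to X\times M$ a local biholomorphism and $v$ a real $C^1$ function on $U$. The $X$-component of $\partial v$ is a map
$$\partial_Xv\colon U\to Z .$$

**2.3.** *From now on, we suppose that $Z$ is Stein.* The same then holds for every connected finite étale cover of $X$, whose canonical extension is finite over $Z$.

Composing a strictly plurisubharmonic exhaustion with a rapidly increasing convex function, we obtain a smooth exhaustion $\Phi\colon Z\to[0,\infty)$ such that
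$$i\partial\bar\partial\Phi\ge\pi^*\omega. \tag{2.3.1}$$
We fix $\Phi$ and, for $R\geq 0$, set $m(R)=\max\{\Phi(\xi) : |\xi|_\omega\le R\}$.

## 3. A maximum principle for envelopes

**3.1.** Let $(N,\theta)$ be a compact Kähler manifold of pure dimension $k$ and $h$ a smooth real function on $N$. We denote by $P(h)$ the supremum of the $\theta$-psh functions that are $\le h$.

For $\beta>0$, the Aubin–Yau theorem provides a unique smooth function $v_\beta$ such that $g_\beta=\theta+i\partial\bar\partial v_\beta$ is positive and
$$g_\beta^k=e^{\beta(v_\beta-h)}\theta^k. \tag{3.1.1}$$
We use two facts about the limit $\beta\to\infty$.

- The functions $v_\beta$ converge uniformly to $P(h)$ [Be].
- They remain bounded in $C^2(N)$, the full real Hessian included ([To], proof of Theorem 1.1; see also [CZ]).

In particular, $P(h)$ is of class $C^1$ and $v_\beta\to P(h)$ in $C^1(N)$. Since $P(h)\le h$, we have $dP(h)=dh$ wherever $P(h)=h$.

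The inequality between the arithmetic and geometric means gives
$$\operatorname{tr}_{g_\beta}\theta\ \ge\ k\,e^{\beta(h-v_\beta)/k}. \tag{3.1.2}$$

**3.2.** Let moreover $U\Subset U^+$ be open subsets of $N$, $U^+\to X\times M$ a local biholomorphism and $\varphi$ a smooth real function on $U^+$ such that
$$\theta=\omega+i\partial\bar\partial\varphi\quad\text{on }U^+ .$$
We set $s_\beta=\partial_X(\varphi+v_\beta)$ and $L_\beta=\operatorname{tr}_{g_\beta}i\partial\bar\partial$.

**Lemma 3.3.** *There is a constant $c$ such that, for all large $\beta$, we have on $\overline U$*
$$L_\beta(\Phi\circ s_\beta)\ \ge\ \operatorname{tr}_{g_\beta}\omega-c\beta .$$

The question is local. Choose coordinates $(z_1,\dots,z_k)$ of which the first $n$ come from $X$ and the others from $M$. The function $w=\varphi_X+\varphi+v_\beta$ is a potential of $g=g_\beta$. In the holomorphic coordinates $(x,p)$ of 2.2, the map $s=s_\beta$ is given by $x_a=z_a$ and $p_a=\partial_aw$. Therefore
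$$\partial_{\bar j}x_a=0,\qquad \partial_{\bar j}p_a=g_{a\bar j},\qquad L_\beta x_a=0,\qquad L_\beta p_a=\partial_a\log\det g .$$

Let $\mu,\nu$ index the $2n$ coordinates $(x,p)$. Since $\sum_j g^{i\bar j}g_{a\bar j}=\delta_{ia}$, the chain rule gives
$$
\begin{aligned}
L_\beta(\Phi\circ s)={}&\sum g^{i\bar j}\Phi_{\mu\bar\nu}\,\partial_is^\mu\,\overline{\partial_js^\nu}
+\sum g^{i\bar j}\Phi_{\mu\bar\nu}\,\partial_{\bar j}s^\mu\,\overline{\partial_{\bar i}s^\nu}\\
&+2\operatorname{Re}\sum_{\mu,a}\Phi_{\mu p_a}\,\partial_as^\mu
+2\operatorname{Re}\sum_a\Phi_{p_a}\,\partial_a\log\det g .
\end{aligned}
$$

By (2.3.1), the first sum is at least $\operatorname{tr}_g\omega$ and the second is nonnegative. By 3.1, the maps $s_\beta$ take their values in a fixed compact subset of $Z$ and have bounded first derivatives. The third sum is therefore bounded. The fourth is $O(\beta)$ by (3.1.1).

**Proposition 3.4.** *Under the hypotheses of 3.2, suppose that $P(h)=h$ on $\partial U$ and that $|\partial_X(\varphi+h)|\le R$ on $\overline U$. Then:*

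(i) *We have $\Phi\big(\partial_X(\varphi+P(h))\big)\le m(R)$ on $\overline U$.*

(ii) *Suppose moreover that $M$ is a point, $U=N$, $\varphi=0$ and $i\partial\bar\partial h\ge-A\omega$ for some $A>0$. Then $0\le h-P(h)\le A\,m(R)$.*

We treat both assertions together. For (i), let $\varepsilon>0$ be arbitrary and $h_0=0$. For (ii), let $\varepsilon=1/A$ and $h_0=h$. Set
$$F_\beta=\Phi\circ s_\beta+\varepsilon(h_0-v_\beta).$$
We have $L_\beta v_\beta=k-\operatorname{tr}_{g_\beta}\theta$ and, in both cases, $\varepsilon L_\beta h_0\ge-\operatorname{tr}_{g_\beta}\omega$. By 3.3,
$$L_\beta F_\beta\ge\varepsilon\operatorname{tr}_{g_\beta}\theta-\varepsilon k-c\beta .$$

Let $z_\beta$ be a point where $F_\beta$ attains its maximum on $\overline U$. If $z_\beta\in U$, then $L_\beta F_\beta(z_\beta)\le0$, and (3.1.2) yields
$$(h-v_\beta)(z_\beta)\le\frac k\beta\log\Big(1+\frac{c\beta}{\varepsilon k}\Big).$$
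The right-hand side tends to $0$. In view of the hypothesis on $\partial U$, every limit point $z$ of the $z_\beta$ satisfies $P(h)(z)=h(z)$. Hence $dP(h)(z)=dh(z)$.

The functions $F_\beta$ converge uniformly on $\overline U$ to
$$F=\Phi\big(\partial_X(\varphi+P(h))\big)+\varepsilon(h_0-P(h)).$$
Consequently $F\le F(z)\le m(R)+\varepsilon(h_0-h)(z)$. We obtain (i) by letting $\varepsilon$ tend to $0$, and (ii) because $\Phi\ge0$.

**Remark 3.5.** The constant $c$ of 3.3 depends on all the data, but it disappears in the limit. The bounds of 3.4 depend only on $\Phi$, $R$ and $A$.

## 4. Amenability

In this section, $Q$ denotes a residually finite quotient of $\pi_1(X)$ and $\widetilde X\to X$ the corresponding Galois cover. We fix $o\in\widetilde X$ and denote by $d$ the distance to $o$.

**Lemma 4.1.** *For every $K\ge1$, there is a Lipschitz $\omega$-psh function $v$ on $\widetilde X$ such that $v+Kd$ is bounded.*

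Since $\widetilde X$ has bounded geometry, there is a smooth function $\widetilde d$ with bounded first and second derivatives such that $|\widetilde d-d|\le1$. For $T\geq 2$, choose a smooth function $\chi_T$ on $\mathbb R$ that is the identity on $(-\infty,T]$, is constant on $[T+2,\infty)$, and satisfies $|\chi_T'|\leq 1$ and $|\chi_T''|\le1$.

The function $h_T=-K\chi_T(\widetilde d)$ is constant outside the ball of radius $T+3$. There is a number $R>0$, independent of $T$, such that $|\partial h_T|\le R$ and $i\partial\bar\partial h_T\ge-R\omega$.

As $Q$ is residually finite, the ball of radius $T+4$ embeds in an intermediate finite cover $X_T\to X$. Extend $h_T$ to $X_T$ by its constant value, and apply 3.4 with $N=U=X_T$ and $\theta=\omega$. We find
$$h_T-R\,m(R)\le P(h_T)\le h_T,\qquad \Phi(\partial P(h_T))\le m(R).$$

Since $\Phi$ is an exhaustion, the pull-backs of the $P(h_T)$ to $\widetilde X$ are uniformly Lipschitz. On the ball of radius $T-1$, they differ from $-Kd$ by at most $K+R\,m(R)$. A subsequence converges locally uniformly to a function with the required properties.

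**Theorem 4.2.** *The group $Q$ is amenable.*

Suppose that it is not. The operator $\Delta=\operatorname{tr}_\omega i\partial\bar\partial$ is a positive multiple of the Laplace–Beltrami operator. By Brooks' theorem [Br], the bottom $\lambda$ of the spectrum of $-\Delta$ on $L^2(\widetilde X)$ is positive.

Let $p_t$ be the kernel of $e^{t\Delta}$ based at $o$. It is a probability density with Gaussian decay, because $\widetilde X$ has bounded geometry. There are constants $b,c_1>0$ such that, for $t\ge1$ and $r\ge0$,
$$\|p_t\|_{L^2}\le c_1e^{-\lambda t},\qquad \operatorname{vol}\{d\le r\}\le c_1e^{br}. \tag{4.2.1}$$

Choose $K\geq 1$ with $K>2bn/\lambda$, and let $v$ be as in 4.1, say with $|v+Kd|\le c_2$. We have $\Delta v\ge-n$ in the sense of distributions. Hence $\int p_tv\ge v(o)-nt$, and
$$\int p_t\,d\ \le\ \frac{nt+2c_2}{K}.$$

For large $t$, the ball $\{d\le4nt/K\}$ therefore carries at least half of the mass of $p_t$. The Cauchy–Schwarz inequality and (4.2.1) give
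$$\tfrac12\le c_1^{3/2}\,e^{(2bn/K-\lambda)t}.$$
This is impossible as $t\to\infty$.

## 5. Compactification over a Stein base

**5.1.** In this section, we are given:

- a surjective morphism $f\colon X\to W$ onto an irreducible projective variety;
- a Stein open subset $B$ of $W_{\rm reg}\times\mathbb C$;
- a smooth plurisubharmonic function $\rho$ on $B$ such that $\{\rho\le3\}$ is compact.

For $s\le3$, we denote by $U_s\subset X\times\mathbb C$ the inverse image of $\{\rho<s\}$ under $f\times\mathrm{id}$. We use the same notation for a function on $B$ and for its pull-back.

**5.2.** A holomorphic map from an open subset of an algebraic variety to an algebraic variety is *Nash* if its graph is locally contained in an algebraic subvariety of the same dimension. We use two approximation theorems.

(a) A holomorphically convex compact subset of a Stein manifold has a neighbourhood that is biholomorphic to an open subset of a smooth affine variety, in such a way that the compact set becomes polynomially convex ([Sto]; see also [DLS]).

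(b) A holomorphic map from a neighbourhood of a polynomially convex compact subset of an affine variety to a quasi-projective variety is, on that compact set, a uniform limit of Nash maps ([Le]; see also [DLS]).

**Proposition 5.3.** *Let $\psi\le H$ be smooth real functions on $U_3$, with $\psi$ plurisubharmonic. There exist a compact Kähler manifold $(N,\theta)$ containing $U_2$ as an open subset, a smooth function $\varphi$ on $U_2$ and a smooth function $h$ on $N$ such that:*

(i) *$\theta=\omega+i\partial\bar\partial\varphi$ on $U_2$;*

(ii) *$\varphi+h=H$ in a neighbourhood of $\overline U_1$;*

(iii) *$\varphi+P(h)\ge\psi$ on $\overline U_1$.*

We first make the base algebraic. The set $B_0=\{\rho\le3\}$ is holomorphically convex in $B$. By 5.2(a), we may regard it as a polynomially convex subset of a smooth affine variety $V\subset\mathbb C^l$. By 5.2(b), its inclusion in $W_{\rm reg}\times\mathbb C$ is approximated by a Nash map $\iota$.

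If the approximation is close enough, $\iota$ takes its values in $B$ and maps $B_0\cap\{\rho\circ\iota<2\}$ biholomorphically onto $\{\rho<2\}$. Let
$$j\colon\{\rho<2\}\to V$$
be the inverse. The set $j(\{\rho\le1\})$ is polynomially convex, being a sublevel set in $B_0$ of the plurisubharmonic function $\rho\circ\iota$.

We next construct $N$. Embed $U_2$ in $\mathbb P^l\times X\times\mathbb P^1$ by
$$(x,u)\mapsto(j(f(x),u),x,u),$$
and let $N_0$ be the smallest closed analytic subset containing the image. The Zariski closure $G\subset\mathbb P^l\times W\times\mathbb P^1$ of the graph of $j$ has the same dimension as this graph. Outside a nowhere dense analytic subset, the graph is therefore open in $G$. Since $f$ is generically submersive, a dense open subset of $U_2$ is open in the inverse image of $G$. Hence $N_0$ has pure dimension $n+1$, and $U_2$ is an open subset of its normalization.

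Let $N$ be a resolution of this normalization, obtained by blow-ups with centres over its singular locus. Then $U_2\subset N$. There is a divisor $E$ disjoint from $U_2$ such that $\mathcal O(-E)$ is ample relative to $\mathbb P^l\times X\times\mathbb P^1$. For small $\varepsilon>0$, the class
$$[\omega_{\mathbb P^l}+\omega+\omega_{\mathbb P^1}]-\varepsilon[E]$$
contains a Kähler form $\theta_0$. The two Fubini–Study forms have potentials on $U_2$, and $\mathcal O(E)$ is trivial there. Thus $\theta_0=\omega+i\partial\bar\partial\varphi_0$ on $U_2$ for some smooth function $\varphi_0$.

Finally, we extend $\psi$. We normalize $\omega_{\mathbb P^l}$ so that its potential on $\mathbb C^l$ is $\ell(y)=\log(1+|y|^2)$. By polynomial convexity, there are finitely many polynomials $P_i$, of degree at most $D$, such that $\sum|P_i|^2<1$ on $j(\{\rho\le1\})$ and $\sum|P_i|^2>1$ on $j(\{\rho=3/2\})$. For small $\varepsilon'>0$, the function
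$$q=\log\Big(\sum|P_i|^2+\varepsilon'e^{D\ell}\Big)$$
is negative on the first set and positive on the second. Moreover, $q-D\ell$ extends to a smooth $D\omega_{\mathbb P^l}$-psh function on $\mathbb P^l$.

For $a>0$, set
$$\theta=\theta_0+aD\,\omega_{\mathbb P^l},\qquad \varphi=\varphi_0+aD\ell,\qquad w_1=a(q-D\ell).$$
Then (i) holds, $w_1$ is $\theta$-psh on $N$, and $\psi-\varphi$ is $\theta$-psh on $U_2$. Since $\varphi+w_1=\varphi_0+aq$, we can choose $a$ so large that $w_1<\psi-\varphi$ on the compact subset $\{\rho\le1\}$ of $U_2$, and $w_1>\psi-\varphi$ on $\{\rho=3/2\}$.

Let $w$ be the function equal to $\max(w_1,\psi-\varphi)$ on $U_{3/2}$ and to $w_1$ elsewhere. It is continuous and $\theta$-psh on $N$. Near $\overline U_1$, we have $w=\psi-\varphi\le H-\varphi$. Choose a smooth function $h\ge w$ on $N$ that equals $H-\varphi$ near $\overline U_1$. Then (ii) holds, and (iii) follows from $P(h)\ge w$.

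## 6. Curves along which the cotangent bundle is ample

**Theorem 6.1.** *Let $f\colon X\to W$ be a surjective morphism onto an irreducible projective variety of positive dimension. There is no morphism $\gamma\colon C\to W_{\rm reg}$, with $C$ a smooth connected projective curve, such that $\gamma^*\Omega^1_W$ is ample.*

The proof occupies the rest of this section. Suppose that $\gamma$ exists. Replacing $C$ by a finite cover, we may assume that its genus is at least $2$.

**6.2.** Let $\mathbb D$ be the unit disc and set
$$\tau(u)=-2\log(1-|u|^2).$$
The Poincaré metric satisfies $|\partial/\partial u|^2=e^\tau$. Under any universal covering $\mathbb D\to C$, the form $i\partial\bar\partial\tau$ descends to the same Kähler form $\omega_C$.

Choose an irreducible component of $X\times_WC$ that dominates $C$. Let $\Sigma$ be a resolution of it and $\sigma\colon\Sigma\to C$ the projection, of relative dimension $e$. The integral of $\omega^e$ over a fibre of $\sigma$, counted with multiplicities, is a constant $\kappa>0$.

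The positive measure $\sigma_*(\omega^{e+1})$ on $C$ can be written
$$\sigma_*(\omega^{e+1})=t_0\,\omega_C+i\partial\bar\partial g, \tag{6.2.1}$$
where $t_0\ge0$ and $g\le0$ is a $t_0\omega_C$-psh function. We fix a number $t>t_0/\kappa$, and a universal covering $\mathbb D\to C$ such that $g(0)>-\infty$.

**6.3.** The graph $\Gamma\subset W_{\rm reg}\times C$ of $\gamma$ has ample conormal bundle $\gamma^*\Omega^1_W$. By Grauert's criterion [Gr], there is a proper morphism $\mathcal N\to\mathcal N'$ from a neighbourhood of $\Gamma$ onto a Stein space that contracts $\Gamma$ to a point and is an isomorphism elsewhere.

Apply Cartan's Theorem A to the direct image of $\mathrm{pr}_C^*T_C$. After shrinking $\mathcal N'$, we obtain finitely many sections $s_i$ of $\mathrm{pr}_C^*T_C$ on $\mathcal N$ with no common zero outside $\Gamma$. They vanish on $\Gamma$, because $H^0(C,T_C)=0$. Set $r=\sum|s_i|^2$. Shrinking again and multiplying the $s_i$ by a constant, we may assume that $\{r\le3\}$ is compact.

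Let $B=\mathcal N\times_C\mathbb D$. It is an open subset of $W_{\rm reg}\times\mathbb D$, and it is Stein because it is finite over $\mathcal N'\times\mathbb D$. On $B$, write $s_i=a_i\,\partial/\partial u$ with $a_i$ holomorphic. For $0<\eta<\exp(-1)$, set
$$\rho=r+\eta\,e^\tau=e^\tau\Big(\eta+\sum|a_i|^2\Big).$$
The functions $\rho$ and $\log\rho-\tau$ are plurisubharmonic, and $\{\rho\le3\}$ is compact. We are thus in the situation of 5.1.

**Lemma 6.4.** *There is a constant $c$, independent of $\eta$, with the following property. For every $\eta$, there is a continuous function $v$ on $\overline U_1$, $\omega$-psh on $U_1$, such that:*

(i) *$v=t(\log\rho-\tau)$ wherever $\log\rho\ge-1$;*

(ii) *$v(x,0)\ge-c$ whenever $(x,0)\in U_1$.*

Fix a smooth function $\chi$ on $\mathbb R$ such that $\chi(s)\ge s$ for all $s$, $\chi(s)=s$ for $s\ge-1$, and $\chi$ is constant on $(-\infty,-2]$. Set
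$$\psi=t(\log\rho-\tau),\qquad H=t(\chi(\log\rho)-\tau).$$
We have
$$\partial_XH=t\,\chi'(\log\rho)\,\rho^{-1}\,\partial_Xr .$$
The factor $\chi'(\log\rho)\rho^{-1}$ is bounded independently of $\eta$. So is $\partial_Xr$, since $r$ comes from a smooth function near the compact subset $\{r\le3\}$ of $X\times C$. Hence $|\partial_XH|\le R$ on $U_3$, with $R$ independent of $\eta$.

Apply 5.3 and set $v=\varphi+P(h)$. This function is $\omega$-psh and satisfies $\psi\le v\le H$ on $\overline U_1$, which gives (i). In particular, $P(h)=h$ on $\partial U_1$. By 3.4(i), we have $\Phi(\partial_Xv)\le m(R)$. Since $\Phi$ is an exhaustion, the gradient of $v$ in the direction of $X$ is bounded on $\overline U_1$ by a constant $R'$ independent of $\eta$.

Let $(x,0)\in U_1$. The Stein manifold $B$ does not contain $W\times\{0\}$, so $U_1$ does not contain $X\times\{0\}$. Follow a minimizing geodesic of $X\times\{0\}$ from $(x,0)$ towards a point outside $U_1$, and stop when it first meets $\partial U_1$. At that point $\rho=1$ and $\tau=0$, so that $v=0$. Therefore $v(x,0)\ge-R'\operatorname{diam}(X)$.

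**6.5.** We finish the proof of 6.1. Set $T=-1-\log\eta$ and consider the closed disc $\mathbb D_T=\{\tau\le T\}$.

On the image of $\Sigma\times_C\mathbb D_T$, we have $r=0$ and $\log\rho=\log\eta+\tau\le-1$. This image is therefore contained in $U_1$. The fibre integral
$$I(u)=\int_{\sigma^{-1}(u)}v\,\omega^e$$
is continuous on $\mathbb D_T$. Since $v$ is $\omega$-psh, we have
$$i\partial\bar\partial I=\sigma_*(i\partial\bar\partial v\wedge\omega^e)\ge-\sigma_*(\omega^{e+1}).$$
By (6.2.1), the function $I+g+t_0\tau$ is subharmonic.

On $\partial\mathbb D_T$, we have $I=-t\kappa(1+T)$ by 6.4(i). The maximum principle and 6.4(ii) now give
$$-c\kappa+g(0)\ \le\ I(0)+g(0)\ \le\ -t\kappa-(t\kappa-t_0)T .$$
The left-hand side is finite and independent of $\eta$. The right-hand side tends to $-\infty$ as $\eta\to0$, since $t\kappa>t_0$. This contradiction proves the theorem.

## 7. Albanese morphisms and linear representations

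By 2.3, the statements of this section also apply to every connected finite étale cover of $X$. We use Hartshorne's criterion [Ha]: a vector bundle on a smooth complex projective curve is ample if and only if all its nonzero quotient bundles have positive degree.

**Proposition 7.1.** *There is no surjective morphism from $X$ onto a positive-dimensional projective manifold of general type.*

Let $W$ be such a manifold, of dimension $d$, and $\mathcal L$ an ample line bundle on $W$. Let $\mathcal Q$ be a torsion-free quotient of $\Omega^1_W$ of rank $s\geq 1$. As $K_W$ is pseudoeffective, so is $\det\mathcal Q$, by the theorem of Campana and Păun [CP].

If $c_1(\mathcal Q)\cdot\mathcal L^{d-1}=0$, then $\det\mathcal Q$ is numerically trivial. In that case, $K_W\otimes(\det\mathcal Q)^{-1}$ is a big invertible subsheaf of $\Omega_W^{d-s}$. This contradicts Bogomolov's theorem [Bo], by which such a subsheaf has Iitaka dimension at most $d-s$.

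All the Harder–Narasimhan slopes of $\Omega^1_W$ with respect to $\mathcal L$ are therefore positive. By the restriction theorem of Mehta and Ramanathan [MR], $\Omega^1_W$ is ample on a general complete intersection curve of large degree. We conclude by 6.1.

**Proposition 7.2.** *The Albanese morphism of $X$ is surjective.*

Suppose that it is not. Its image generates the Albanese torus, so it is not a translate of a subtorus. Dividing by the identity component of its stabilizer, we obtain a surjective morphism from $X$ onto a positive-dimensional subvariety $W_0$, with finite stabilizer, of a complex torus $A$. By Ueno's theorem ([Ue] 10.9), $W_0$ is projective. The morphism factors through the normalization $W$ of $W_0$.

No nonzero constant vector field on $A$ is tangent to $W_0$. We can therefore choose finitely many smooth points $w_i$ of $W_0$ whose tangent spaces have zero intersection in $\operatorname{Lie}A$. By Bertini's theorem, there is a smooth connected projective curve $C\subset W_{\rm reg}$ passing through them.

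Let $\mathcal Q$ be a nonzero quotient bundle of $\Omega^1_W|_C$. The morphism
$$(\operatorname{Lie}A)^\vee\otimes\mathcal O_C\to\mathcal Q$$
is generically surjective, so $\deg\mathcal Q\ge0$. If $\deg\mathcal Q=0$, then $\mathcal Q$ is trivial and the morphism is constant. Dualizing, we obtain a nonzero vector of $\operatorname{Lie}A$ tangent to $W_0$ at every $w_i$, which is impossible. Thus $\Omega^1_W|_C$ is ample, contrary to 6.1.

**Theorem 7.3.** *The image of every finite-dimensional linear representation of $\pi_1(X)$, over any field, is virtually abelian.*

Let $G$ be such an image. It is finitely generated and linear, hence residually finite by Malcev's theorem. It is amenable by 4.2, and therefore virtually solvable by the Tits alternative [Ti]. Replacing $X$ by a finite étale cover, we may assume that $G$ is solvable.

By Delzant's theorem [De], either every solvable quotient of $\pi_1(X)$ is virtually nilpotent, or a subgroup of finite index in $\pi_1(X)$ surjects onto the fundamental group of a compact Riemann surface of genus at least $2$. Such a surface group is residually finite and not amenable, so 4.2 excludes the second case. After a further finite cover, we may assume that $G$ is nilpotent and torsion-free.

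The last step is due to Campana [Ca]. Let $A$ be the Albanese torus of $X$. Since $X\to A$ is surjective (7.2) and $X$ is Kähler, the map $H^2(A,\mathbb Q)\to H^2(X,\mathbb Q)$ is injective. The homomorphism $\pi_1(X)\to\pi_1(A)$ thus induces an isomorphism on rational group homology in degree $1$ and a surjection in degree $2$.

By Stallings' theorem [Sta], it induces isomorphisms on the successive quotients of the lower central series, tensored with $\mathbb Q$. As $\pi_1(A)$ is abelian, every torsion-free nilpotent quotient of $\pi_1(X)$ is abelian. In particular, $G$ is abelian.
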